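\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}
\newtheorem{example}{\bf Example}
\newtheorem{remark}{Remark}

\newcommand{\loc}{{\rm loc}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Unconditional uniqueness for singular SDEs in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Brownian SDE in $\R^3$ with a time-independent form-bounded drift of form-bound $\delta<4$ has exactly one weak solution, in law, for every initial point. No Krylov-type estimate, energy bound or approximation property is required of the solutions. For an arbitrary drift in $L^2_{\loc}(\R^3)$, or in $L^{d-1}_{\loc}(\R^d)$, and every initial point outside an explicit polar set, we show that all weak solutions obey Girsanov's formula as long as their energy is finite, with no loss of mass. The proof applies Painlev\'e's argument for bounded holomorphic functions to the planar projections of the solution.
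\end{abstract}

\maketitle

\section{Introduction and main results}

When does a locally unbounded vector field $b:\R^d\rightarrow\R^d$, $d\geq3$, determine a diffusion? We consider the stochastic differential equation (SDE)
\begin{equation}
\label{sde}
dX_t=-b(X_t)dt+\sqrt2\,dB_t,\quad X_0=x\in\R^d,\quad 0\leq t\leq1.
\end{equation}
A weak solution is understood in the usual sense, so the only integrability condition on it is $\int_0^1|b(X_t)|dt<\infty$ a.s. Uniqueness in law among all such solutions is called \emph{unconditional}.

For $|b|\in L^q$, $q>d$, the theory of \eqref{sde} is classical, see \cite{KR}. Unconditional uniqueness also holds for $|b|\in L^d$, see Krylov \cite{Kr2}. For more singular drifts the size of the singularity starts to matter.

\begin{definition}
A Borel vector field $b$ with $|b|\in L^2_{\loc}$ is form-bounded, $b\in\mathbf F_\delta$, if for some constant $c_\delta$
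$$
\|b\varphi\|_2^2\leq\delta\|\nabla\varphi\|_2^2+c_\delta\|\varphi\|_2^2\quad\text{for all }\varphi\in W^{1,2}(\R^d).
$$
\end{definition}

\begin{example}
By Hardy's inequality, $b(x)=\sqrt\delta\,\frac{d-2}{2}|x|^{-2}x$ belongs to $\mathbf F_\delta$. For $\delta>4$ this drift pulls the process into the origin. For $\delta>4(\frac d{d-2})^2$ no weak solution starts from the origin \cite{BFGM}.
\end{example}

Kinzebulatov and Sem\"enov \cite{KS1} constructed a solution of \eqref{sde} for every $b\in\mathbf F_\delta$ with $\delta<4$ and every $x$, and left its uniqueness open. Two kinds of partial answers have been given. First, for all $\delta<4$ the diffusions with mollified drifts converge to a Feller process, and the limit is the same for all smooth approximations that preserve $\delta$ and $c_\delta$ \cite{Ki,KS2}. Second, for sufficiently small $\delta$ there is uniqueness among the solutions that satisfy a Krylov-type estimate \cite{KM,Ki,LZ}. See \cite{RZ,Kr2,Kr3} for related results in Lebesgue and Morrey classes. Neither statement excludes other solutions of \eqref{sde}. The distinction is a real one: for supercritical drifts, convex integration does produce additional solutions \cite{LR,L}.

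We settle the question in dimension three for time-independent drifts, in the whole range $\delta<4$.

\begin{theorem}
\label{thm1}
Let $d=3$ and $b\in\mathbf F_\delta$ with $\delta<4$. Then, for every $x\in\R^3$, equation \eqref{sde} has a weak solution, and all its weak solutions have the same law.

The same is true for $d\geq4$ if, in addition, $|b|\in L^{d-1}_{\loc}$.
\end{theorem}

The main step does not use form-boundedness. Let $\mathbb W_x$ be the law of $x+\sqrt2B$ on $C([0,1],\R^d)$. Put
$$
\mathcal E_t(\omega):=\int_0^t|b(\omega_s)|^2ds,\qquad
Z_t(\omega):=\exp\biggl(-\frac12\int_0^tb(\omega_s)\cdot d\omega_s-\frac14\mathcal E_t(\omega)\biggr),
$$
$$
\mathcal N_b:=\biggl\{x\in\R^d:\int_{B(x,1)}\frac{|b(y)|^{d-1}}{|x-y|^{d-2}}dy=\infty\biggr\}.
$$
If $|b|\in L^{d-1}_{\loc}$, then $\mathcal N_b$ is polar, hence Lebesgue-null. Also $\mathbb W_x(\mathcal E_1<\infty)=1$ for $x\notin\mathcal N_b$.

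\begin{theorem}
\label{thm2}
Let $d\geq3$, $|b|\in L^{d-1}_{\loc}$ and $x\notin\mathcal N_b$. Then the law $\mathbb P$ of any weak solution of \eqref{sde} satisfies
\begin{equation}
\label{girs}
\mathbb P\bigl(\Gamma\cap\{\mathcal E_1<\infty\}\bigr)=\int_\Gamma Z_1\,d\mathbb W_x\quad\text{for all Borel sets }\Gamma.
\end{equation}
In particular, if $\int Z_1d\mathbb W_x=1$, then $Z_1\mathbb W_x$ is the law of a weak solution, and it is the only one.
\end{theorem}

Girsanov's theorem gives the inequality $\leq$ in \eqref{girs}, cf.\ \cite[Ch.\,7]{LS}. The reverse inequality is the new assertion. We prove it by showing that the energy of a solution cannot jump to infinity.

\begin{corollary}
\label{cor1}
Let $d\geq3$ and $|b|\in L^{d-1}_{\loc}$. Assume that either $b\in\mathbf F_4$, or $|b|\in L^2$ and ${\rm div}\,b=0$. Then \eqref{sde} has exactly one weak solution, in law, for a.e.\ $x$.
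\end{corollary}

For $d=3$ the hypothesis of Theorem \ref{thm2} is just $|b|\in L^2_{\loc}$. Several known examples indicate its limits.
\begin{itemize}
\item Below the exponent $d-1$, L\"u \cite{L} constructs time-independent drifts on the torus whose Fokker--Planck equations have several stationary probability solutions.
\item For time-dependent divergence-free drifts in $C_tL^q$, $q<d$, uniqueness can fail on a set of initial points of positive measure \cite{LR}.
\item For time-independent divergence-free drifts in $L^q_{\loc}$, $q<d$, uniqueness can fail at an individual point \cite{Z}.
\end{itemize}
We do not treat time-dependent drifts. For $d\geq4$ we make no claim about form-bounded drifts outside $L^{d-1}_{\loc}$.

Let us describe the proof for $d=3$. On a ball of radius $r$, the drift is a small perturbation if $r^{-1}\int|b|^2$ is small. The balls where this fails may be dense, and we know nothing about the behaviour of an arbitrary solution inside them. They can, however, be covered by balls with a small sum of radii. Lemma \ref{lem_P} shows that the drift acting on such a set has little effect on exit distributions, however large its total variation is. The reason is that, after projecting to a plane, the Cauchy transform of the drift has real part bounded from below away from the initial point. Painlev\'e's argument for removable singularities then applies (see \cite{G}).

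This lemma does not cover concentration of $|b|^2$ along curves, since the sum of radii is then not small. But curves have zero Newtonian capacity, so we can use barriers that vanish near them. The two arguments are combined across scales in Proposition \ref{mp}, the main analytic result. Its proof uses standard Whitney coverings and a good-$\lambda$ summation, a stopping radius in the spirit of David and Semmes \cite{DS}, and a selection of good spheres, a device familiar from elliptic regularity theory, cf.\ \cite{BS}.

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

Throughout, $p:=d-1$, $W:=\sqrt2B$, and $I:=(-\Delta)^{-1}$ is the Newtonian potential. Constants in $\lesssim$ and $\asymp$ depend only on $d$, unless a subscript indicates otherwise. We write $\|\nu\|$ for the mass of a measure $\nu$.

Let $0\leq f\in L^p$ be Borel. We write $X\in\mathcal A(f,x)$ if
$$
X=x+W+A,\qquad A_0=0,\qquad |\dot A_t|\leq f(X_t)\ \text{ for a.e. }t\geq0.
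$$
Here $B$ is a Brownian motion with respect to a filtration satisfying the usual conditions. The process $A$ is adapted and absolutely continuous, and its total variation on $[0,\infty[$ is bounded by some constant. No estimate below depends on this constant.

The class $\mathcal A(f,x)$ is preserved if $A$ is stopped. If $S$ is a finite stopping time, then, conditionally on the past, $X_{S+\cdot}\in\mathcal A(f,X_S)$. The exit time $T_R$ of $X$ from $B(x,R)$ has finite expectation, since $W$ is bounded on $[0,T_R]$.

We use the following consequence of Krylov's estimate for semimartingales \cite{Kr1}: \emph{the sum of $W$ and a continuous adapted process of locally finite variation a.s.\ spends zero time in any given Lebesgue-null set.} By mollification, It\^o's formula therefore holds for $\psi(X_t)$ whenever $\psi\in C^1$ and $\Delta\psi\in L^\infty_{\loc}$.

\subsection{Painlev\'e's argument for exit distributions}

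Define
$$
D(X,R):=\sup\bigl\{|\E H(X_{T_R})-H(x)|:\ H\text{ is harmonic and }|\nabla H|\leq1\text{ in }B(x,6R)\bigr\}.
$$
Clearly $D(X,R)\leq R$.

\begin{lemma}
\label{lem_P}
Let $X\in\mathcal A(f,x)$. Let $\Gamma$ be a Borel set covered by countably many balls whose radii sum to at most $c>0$. Then
$$
D(X,R)\lesssim\E\int_0^{T_R}\one_{\{X_t\notin\Gamma\}}|\dot A_t|dt+c\log\Bigl(2+\frac Rc\Bigr).
$$
\end{lemma}

\begin{proof}
We may assume that $x=0$, $R=1$ and $c\leq\frac14$. Put $T=T_1$ and let $v$ be the expectation on the right. Set
$$
M:=2\log(3/c),\qquad \beta:=v+Mc.
$$
Since $D\leq1$, we may also assume that $\beta$ is smaller than any given absolute constant.

Fix orthonormal vectors $e,e'$. Let $Y:=X\cdot(e+ie')$, and define a complex measure on the closed unit disc by
$$
F(\cdot):=\E\int_0^T\one_{\{Y_t\in\,\cdot\,\}}\,\dot A_t\cdot(e+ie')\,dt.
$$
The balls covering $\Gamma$ project to discs, and outside these discs $|F|$ has mass at most $v$. Select finitely many of them, each meeting the closed unit disc, outside which $|F|$ has mass at most $v+c$. Let $U$ be the union of their doubles and the disc $\{|z|<c\}$. Then $U\subset\{|z|\leq2\}$, and $\partial U$ has length $\lesssim c$.

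Let $\chi$ be a radial mollifier on $\mathbb C$ whose radius is smaller than $c$ and than the radii of the selected discs. Put
$$
g(z):=\int\frac{(\chi*F)(\zeta)}{z-\zeta}\,d^2\zeta,\qquad\text{so that}\quad\bar\partial g=\pi\,\chi*F,\quad\int_{\mathbb C\setminus U}|\chi*F|\leq v+c.
$$
The function $\varphi(\zeta):=(\chi*\log|\cdot|)(z-\zeta)$ is smooth and subharmonic. It\^o's formula gives $\E\varphi(Y_T)-\varphi(0)\geq-{\rm Re}\,g(z)$. Therefore
$$
{\rm Re}\,g(z)\geq\log|z|-\log(|z|+2)\geq-M/2\qquad\text{for }|z|\geq c.
$$
Consequently $h:=Mg/(M+g)$ is smooth outside $U$, vanishes at infinity, and satisfies there
$$
|h|\leq3M,\qquad|\bar\partial h|=\frac{M^2|\bar\partial g|}{|M+g|^2}\leq4\pi|\chi*F|.
$$
The Cauchy--Pompeiu formula in the exterior of $U$ gives $|h|\lesssim\beta$ on $\{|z|=4\}$. Since $\beta$ is small, $g=Mh/(M-h)$ satisfies the same bound on this circle.

For $|z|>2$ we have $g(z)=\sum_{l\geq1}z^{-l}\int\zeta^{l-1}dF$. Thus, by It\^o's formula and Cauchy's estimates,
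\begin{equation}
\label{moments}
|\E Y_T^l|=l\,\Bigl|\int\zeta^{l-1}dF\Bigr|\lesssim l\,4^l\beta,\qquad l\geq1.
\end{equation}

Now let $H$ be as in the definition of $D$. Expand it in spherical harmonics on the sphere of radius $5$ and use Laplace's integral formula for the zonal harmonics. For $|y|\leq1$ this gives
$$
H(y)-H(0)=\sum_{l\geq1}N_l\,5^{-l}\int\bigl(H(5e)-H(0)\bigr)\bigl(y\cdot(e+ie')\bigr)^l\,d(e,e').
$$
Here the integral is the average over orthonormal pairs, and $N_l\lesssim l^{d-2}$ is the dimension of the space of spherical harmonics of degree $l$. By \eqref{moments}, $|\E H(X_T)-H(0)|\lesssim\beta$.
\end{proof}

\begin{lemma}
\label{lem_mean}
There is $\varepsilon_1=\varepsilon_1(d)\in\,]0,\frac12[$ with the following property. Let $X\in\mathcal A(f,x)$, $\psi\in C^1$, $s>0$, and suppose that $|\Delta\psi-s|\leq\varepsilon_1s$ in $B(x,6r)$. Then
$$
\E\psi(X_{T_r})-\psi(x)\geq\frac{sr^2}{4d}-C(d)\,D(X,r)\sup_{B(x,6r)}|\nabla\psi|.
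$$
\end{lemma}

\begin{proof}
Put $u:=I\bigl((\Delta\psi-s)\one_{B(x,6r)}\bigr)$. Then $|u|+r|\nabla u|\lesssim\varepsilon_1sr^2$, and
$$
H:=\psi-\frac s{2d}|\cdot-x|^2+u
$$
is harmonic in $B(x,6r)$. By the divergence theorem $sr\lesssim\sup_{B(x,6r)}|\nabla\psi|$, so $|\nabla H|\lesssim\sup_{B(x,6r)}|\nabla\psi|$. It remains to use the definition of $D$ and the equality $|X_{T_r}-x|=r$.
\end{proof}

\subsection{The main estimate}

For a finite measure $\nu$ put
$$
m_\nu(y,s):=\frac1s\int\Bigl(1+\frac{|y-z|}s\Bigr)^{-d-1}d\nu(z),\qquad\mathcal M\nu(y):=\sup_{s>0}m_\nu(y,s).
$$
We use without comment that $m_\nu(y',s')\asymp m_\nu(y,s)$ if $s'\asymp s$ and $|y-y'|\lesssim s$. Also,
\begin{equation}
\label{m1}
(s/s')\,m_\nu(y,s)\leq m_\nu(y,s')\leq(s'/s)^d\,m_\nu(y,s)\qquad(s\leq s').
\end{equation}
If $\nu'$ is the restriction of $\nu$ to the complement of $B(y,2s)$, then
\begin{equation}
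\label{m2}
m_{\nu'}(z,h)\lesssim(h/s)^d\,m_\nu(y,s)\qquad(|z-y|\leq s,\ h\leq s).
\end{equation}
Finally, $\mathcal M\nu(y)\asymp\sup_s\nu(B(y,s))/s$. So, by Vitali's lemma,
\begin{equation}
\label{m3}
\{\mathcal M\nu>\theta\}\text{ is covered by balls with sum of radii }\lesssim\|\nu\|/\theta.
\end{equation}

For $X\in\mathcal A(f,x)$ put $\nu_{x,R}:=f^p\one_{B(x,2R)}dy$ and
$$
V(X,R,\theta):=\E\int_0^{T_R}\one_{\{\mathcal M\nu_{x,R}(X_t)\leq\theta\}}|\dot A_t|dt,\qquad
\Psi(x,R):=R^{1-\frac1p}\|\nu_{x,R}\|^{\frac1p}.
$$

\begin{proposition}
\label{mp}
There is $\lambda=\lambda(d)>0$ such that, for all $0\leq f\in L^p$, $X\in\mathcal A(f,x)$ and $R>0$,
$$
V(X,R,\lambda)\lesssim\Psi(x,R)\qquad\text{and}\qquad D(X,R)\lesssim\Psi(x,R).
$$
\end{proposition}

No smallness of $f$ is assumed here, at any scale.

\begin{proof}
The second bound follows from the first. Indeed, it is trivial if $\|\nu_{x,R}\|\geq R$. Otherwise we apply Lemma \ref{lem_P} with $\Gamma=\{\mathcal M\nu_{x,R}>\lambda\}$ and use \eqref{m3}.

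To prove the first bound, consider the statement
\begin{equation}
\label{SK}
\tag{$S_K$}
V(X,R,\theta)\leq C_1\Psi(x,R)+K\,V(X,R,C_2\theta)\quad\text{for all }f,\,x,\,X,\,R\text{ and }0<\theta\leq\lambda.
\end{equation}
It holds with $K=1$ whenever $C_2\geq1$. We will find $C_1,C_2,\lambda$, depending only on $d$, such that $(S_K)$ implies $(S_{K/2})$. Since $V$ is finite, this suffices.

The constants are chosen in the order
$$
c_0\ (\text{small}),\quad\Lambda\ (\text{large}),\quad C_2,\quad\tau\ (\text{small}),\quad C_1,\quad\lambda.
$$
Here $c_0$ depends only on $d$, and $C_2$ only on $d$ and $\Lambda$. We write $C_\tau$ for constants depending only on $d,\Lambda,\tau$.

Assume \eqref{SK} and fix $f,x,X,R,\theta$. We may stop $A$ at $T:=T_R$ and suppose that $f$ vanishes outside $B(x,2R)$. Thus $\nu:=f^pdy=\nu_{x,R}$, and we may assume that $\nu\neq0$. Define finite measures on $\bar B(x,R)$ by
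$$
\rho(\cdot):=\E\int_0^T\one_{\{X_t\in\,\cdot\,\}}dt,\qquad\Phi(\cdot):=\E\int_0^T\one_{\{X_t\in\,\cdot\,\}}|\dot A_t|dt.
$$
We have to estimate $\Phi(\mathcal G)$, where $\mathcal G:=\{\mathcal M\nu\leq\theta\}$.

\medskip

\textit{Step 1: Whitney balls.} Put
$$
m:=m_\nu,\qquad w(y,s):=s^{-1}m(y,s)^{1/p},\qquad w^*(y):=\sup_{s>0}w(y,s).
$$
Since $p=d-1$, the function $(w^*)^p$ is comparable to the Hardy--Littlewood maximal function of $f^p$. In particular, $f\lesssim w^*<\infty$ a.e. The sets $\Omega_t:=\{w^*>t\}$ are open and bounded, and $|\Omega_t|\lesssim\|\nu\|t^{-p}$. By the weak type $(1,1)$ inequality and \eqref{m2},
\begin{equation}
\label{weak}
|\Omega_t\cap B(y,r)|\lesssim r^dt^{-p}\sup_{s\geq r}w(y,s)^p.
\end{equation}

Let $z\in\Omega_t$ and $d_t(z):=\dist(z,\Omega_t^c)$. Comparing with a nearest point of $\Omega_t^c$ and using \eqref{m1}, we get
\begin{equation}
\label{upper}
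w(z,s)\lesssim t\max\{1,d_t(z)/s\}^{d/p}\qquad(s>0).
\end{equation}
On the other hand, \eqref{weak} applied to $B(z,d_t(z))$ provides a radius $s_t(z)$ such that
\begin{equation}
\label{witness}
s_t(z)\geq d_t(z),\qquad w(z,s_t(z))\gtrsim t,\qquad\text{hence}\quad(t\,d_t(z))^p\lesssim m(z,s_t(z)).
\end{equation}
If $t'/t$ is smaller than a dimensional constant, then \eqref{upper} at level $t'$ and \eqref{witness} give
\begin{equation}
\label{shrink}
d_t(z)\leq s_t(z)\lesssim(t'/t)^{p/d}\,d_{t'}(z).
\end{equation}

On $\bar B(x,R)$ we have $w^*\gtrsim R^{-2}\Psi(x,R)$. Fix $t_0\asymp\Lambda^{-1}R^{-2}\Psi(x,R)$ such that $w^*>2\Lambda t_0$ on this ball. For each level $t=2^kt_0$, $k\geq0$, cover $\Omega_t$ by balls $B(y,r/2)$ with $r=d_t(y)/8$, in such a way that the balls $B(y,2r)$ have bounded overlap.

Call $Q=B(y,r)$ \emph{selected} if it meets $\mathcal G$, and put $\eta_Q:=tr$. By \eqref{witness} at a point of $Q\cap\mathcal G$,
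\begin{equation}
\label{eta}
\eta_Q^p\lesssim\theta\leq\lambda.
\end{equation}
In Steps 2--4 we prove that every selected ball of level $t$ satisfies
\begin{equation}
\label{local}
\Lambda^{5/4}\rho(E_Q)\lesssim\rho\bigl(2Q\cap\{w^*\leq\Lambda_0t\}\bigr)+r^2\,\PP(X_T\in2Q)+C_\tau Kr\,\Phi(N_Q).
\end{equation}
Here $\Lambda_0$ depends only on $d$, and
\begin{align*}
E_Q&:=\tfrac12Q\cap\{\Lambda t<w^*\leq2\Lambda t\},\\
N_Q&:=\Bigl\{z\in2Q:\ \sup_{s\leq r}m(z,s)\leq C_3\eta_Q^p,\quad\sup_{s\leq\kappa r}m(z,s)\leq c_0\eta_Q^p\Bigr\}.
\end{align*}
The constant $\kappa>0$ depends on $d,\Lambda,\tau$. The constant $C_3\asymp\Lambda^p$ does not depend on $C_2$ or $\tau$.

\medskip

\textit{Step 2: a barrier.} By translation and Brownian scaling we may take $Q=B(0,1)$. In Steps 2--4 we also divide $f$ by $\eta:=\eta_Q$, and $\nu,m,w,w^*$ refer to the new $f$. Thus
$$
|\dot A_t|\leq\eta f(X_t),\qquad\sup_{s\geq1}w(0,s)\lesssim1,\qquad E_Q=B(0,\tfrac12)\cap\{\Lambda<w^*\leq2\Lambda\}.
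$$

Call a ball $B(z,\varrho)$ \emph{light} if $\varrho\leq\tau$ and $m(u,\varrho-|u-z|)\leq\tau$ for all $u\in B(z,\varrho)$. Let $\ell_0(u)$ be the supremum of $(\varrho-|u-z|)_+$ over all light balls. Then $\ell_0$ is $1$-Lipschitz, $\ell_0\leq\tau$, and
\begin{equation}
\label{light}
m(u,\ell_0(u))\leq\tau\ \text{ if }\ell_0(u)>0,\qquad m(u,s)\gtrsim\tau\ \text{ if }\ell_0(u)<s\leq\tau/2.
\end{equation}

The first assertion holds by continuity. To prove the second, push $\nu|_{B(u,4s)}$ forward by $z\mapsto|z-u|$. The resulting measure on the line has mass $\lesssim s\,m(u,s)$. Hence its maximal function is $\lesssim m(u,s)$ at some point $\varrho\in[s,2s]$. For $v\in B(u,\varrho)$, $h:=\varrho-|v-u|$ and $j\geq0$, it follows that
$$
\nu\bigl(B(v,2^jh)\cap B(u,4s)\bigr)\lesssim2^jh\,m(u,s).
$$
Together with \eqref{m2} this gives $m(v,h)\lesssim m(u,s)$. So, if $m(u,s)/\tau$ is below a dimensional constant, then $B(u,\varrho)$ is light and $\ell_0(u)\geq s$. This proves \eqref{light}.

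Let $\kappa:=\tau e^{-C_4/\tau}$, where $C_4=C_4(d,\Lambda)$ is fixed below, and let $\ell:=\max\{\ell_0,\kappa\}$. Define
$$
k(u):=(1+|u|)^{-d-1}+\tau(1+|u|)^{-d-\tau},\qquad
\sigma(u):=\int_{B(0,3)}\ell(z)^{-d}\,k\Bigl(\frac{u-z}{\ell(z)}\Bigr)d\nu(z).
$$
The kernel $k$ is radial, bounded, and has integral $\asymp1$, uniformly in $\tau$. Moreover, $\ell(z)+|u-z|\asymp\ell(u)+|u-z|$. Hence $\sigma\leq C_\tau$ and $|\nabla\sigma|\lesssim\sigma/\ell$. By Newton's theorem,
\begin{equation}
\label{pot}
I\sigma(u)\asymp\int_{B(0,3)}\frac{d\nu(z)}{(\ell(u)+|u-z|)^{d-2}},\qquad
|\nabla I\sigma(u)|\lesssim\int_{B(0,3)}\frac{d\nu(z)}{(\ell(u)+|u-z|)^{d-1}}.
\end{equation}
In particular $I\sigma\lesssim\Lambda^p$ on $E_Q$. Fix $a\asymp\Lambda^{-p}$ such that $aI\sigma\leq\frac14$ on $E_Q$.

Next, put
$$
\sigma_1:=\varepsilon_0\min\{w^*,\Lambda\}^{5/4}\one_{B(0,2)}.
$$
By \eqref{weak}, $(w^*)^{5/4}$ is bounded in weak $L^{4p/5}(B(0,2))$, and $4p/5>d/2$. So we can fix $\varepsilon_0=\varepsilon_0(d)$ such that $I\sigma_1\leq\frac14$. Define $\Lambda_0$ by $\varepsilon_0\Lambda_0^{5/4}=2d+1$, and require $\Lambda\geq2\Lambda_0$.

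Our barrier is the positive part of the $C^1$ function
$$
\psi(u):=1-|u|^2-I\sigma_1(u)-aI\sigma(u),\qquad\Delta\psi=\sigma_1+a\sigma-2d.
$$
We have $\psi\leq1$, $\{\psi>0\}\subset B(0,1)$, and $\psi\geq\frac14$ on $E_Q$.

Let $\psi(u)>0$ and write $\ell=\ell(u)$. Then $I\sigma(u)\leq1/a$. Since $d\geq3$, \eqref{pot} and \eqref{m2} yield
\begin{equation}
\label{dini}
\sum_{j\geq0:\ 2^j\ell\leq8}m(u,2^j\ell)\lesssim1+\int_{B(0,3)}\frac{d\nu(z)}{\ell+|u-z|}\lesssim\Lambda^p.
\end{equation}
By \eqref{light}, this implies $\tau\log(\tau/\ell)\lesssim\Lambda^p$. We fix $C_4$ so large that $\ell>\kappa$ follows. Thus $\ell=\ell_0(u)$ and $m(u,\ell)\leq\tau$. Now \eqref{m1}, \eqref{pot}, \eqref{dini} and $\ell\leq\tau$ give
\begin{equation}
\label{grad}
\sup_{B(u,\ell/2)}|\nabla\psi|\lesssim_\Lambda1+\sum_{j\geq0}\min\{\tau2^{jd},1\}(2^j\ell)^{2-d}\lesssim\tau^{1/d}\ell^{2-d}.
\end{equation}

We also need the lower bound
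\begin{equation}
\label{floor}
1+\sigma(u)\gtrsim_\Lambda\tau^d\ell^{1-d}.
\end{equation}
It is trivial if $\ell\geq\tau/4$. Otherwise \eqref{light} and \eqref{m2} give
$$
\tau\ell^{1-d}\lesssim\ell^{1-d}m(u,2\ell)\lesssim1+\int_{B(0,3)}\frac{d\nu(z)}{(\ell+|u-z|)^d}\lesssim1+\frac{\sigma(u)}{\tau\kappa^\tau},
$$
where we used the second term of $k$. Since $\kappa^\tau\gtrsim_\Lambda1$, \eqref{floor} follows.

\medskip

\textit{Step 3: one exit from a ball.} Let $\mathcal Z:=\{w^*\leq2\Lambda\}$, a closed set. Suppose that $\psi(u)>0$ and $u\notin\mathcal Z$. Put
$$
r=r(u):=\varepsilon\min\{\ell(u),\dist(u,\mathcal Z)\},
$$
where $\varepsilon=\varepsilon(d)<\frac1{12}$ is small. We claim that every $X'=u+W'+A'\in\mathcal A(\eta f,u)$ satisfies
\begin{equation}
\label{onestep}
\E\psi(X'_{T_r})-\psi(u)\geq-C_\tau K\,\E\int_0^{T_r}\one_{N_Q}(X'_t)|\dot A'_t|dt.
\end{equation}

On $B(u,6r)$ the function $\sigma_1-2d$ is a constant $\geq1$, and $\sigma$ varies by a factor $1+O(\varepsilon)$. So Lemma \ref{lem_mean} applies with $s=\Delta\psi(u)\geq1+a\sigma(u)$. It remains to estimate $D(X',r)$.

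Let $\nu':=\nu|_{B(u,2r)}$. We have
\begin{equation}
\label{mass}
\|\nu'\|\lesssim_\Lambda(1+\sigma(u))r^d,\qquad m(u,s)\lesssim_\Lambda\tau\quad(r\leq s\leq\ell).
\end{equation}
If $r=\varepsilon\ell$, these bounds follow from the first term of $k$ and from $m(u,\ell)\leq\tau$. If $r=\varepsilon\,\dist(u,\mathcal Z)$, they follow from $m(u,s)\lesssim\Lambda^ps^p$ for $s\geq r$, and from $\ell\leq\tau$.

Put $c:=c_0/(2C_2)$ and $\Gamma:=\{\mathcal M\nu'>c\}$. By \eqref{eta}, $c\eta^p\leq\lambda$ if $C_2$ is large. So \eqref{SK} applies to $X'$ with the majorant $\eta f$ and the threshold $c\eta^p$. Combining it with Lemma \ref{lem_P}, \eqref{m3}, \eqref{mass} and \eqref{floor}, we obtain
\begin{align*}
D(X',r)\lesssim_\Lambda{}&(1+\sigma(u))\,r^d\log\frac{\ell}{\tau r}+C_\tau C_1\eta\,r^2\\
&+K\,\E\int_0^{T_r}\one_{\{\mathcal M\nu'(X'_t)\leq c_0/2\}}|\dot A'_t|dt.
\end{align*}
We multiply this by the right-hand side of \eqref{grad} and consider the three terms.

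1.~Since $r\leq\ell$ and $d\geq3$, the first term contributes
$$
\lesssim_\Lambda\tau^{1/d}\log(1/\tau)\,(1+\sigma(u))\,r^2.
$$
For $\tau$ small, this is absorbed by one half of the term $sr^2/(4d)$ in Lemma \ref{lem_mean}.

2.~The second term contributes at most $C_\tau C_1\lambda^{1/p}r^2$. For $\lambda$ small, this is absorbed by the other half.

3.~Let $z\in\bar B(u,r)$ and $\mathcal M\nu'(z)\leq c_0/2$. By \eqref{m2} and \eqref{mass}, $m(z,s)\leq c_0$ for all $s\leq\ell$, provided that $\tau$ is small. By \eqref{dini}, $m(z,s)\lesssim\Lambda^p$ for $\ell\leq s\leq1$. Hence $z\in N_Q$.

This proves \eqref{onestep}.

\medskip

\textit{Step 4: proof of \eqref{local}.} Fix $0<h<\varepsilon\kappa$. We cut the time axis by successive exit times from balls centred at the current position $u$. If $\psi(u)>0$, $u\notin\mathcal Z$ and $r(u)\geq h$, we use the radius $r(u)$. In all other cases we use the radius $h$. We stop at the first exit time $T'\geq T$. The expected number of intervals is finite.

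Let us sum the increments of $\psi_+(X)$. Their total has expectation at most
$$
\E\psi_+(X_{T'})\leq\PP(X_T\in2Q).
$$
On an interval with $\psi(u)\leq0$ the increment is non-negative. On any other interval it is at least the increment of $\psi(X)$. For the intervals of radius $r(u)$ we use \eqref{onestep}, conditionally on the past. On the union $J_h$ of the remaining intervals with $\psi(u)>0$ we use It\^o's formula. Since $|\nabla\psi|\leq C_\tau$ on $2Q$, we obtain
\begin{equation}
\label{fine}
\E\int_{J_h}\bigl(\Delta\psi(X_t)-C_\tau|\dot A_t|\bigr)dt\leq\PP(X_T\in2Q)+C_\tau K\,\Phi(N_Q).
\end{equation}

For $t\in J_h$ we have $X_t\in2Q$ and $\dist(X_t,\mathcal Z)\leq2h/\varepsilon$. By dominated convergence, the times $t\leq T$ with $X_t\notin\mathcal Z$ contribute $o(1)$ to \eqref{fine} as $h\downarrow0$. The times $t>T$ contribute $O(h^2)$.

For small $h$, the set $J_h$ contains all $t\leq T$ with $X_t\in E_Q$. Indeed, $E_Q\subset\mathcal Z$, the balls of radius $r(u)$ avoid $\mathcal Z$, and $\psi\geq\frac14$ on $E_Q$.

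Finally, $f\lesssim\Lambda$ a.e.\ on $\mathcal Z$. So, if $\lambda$ is small, $C_\tau|\dot A_t|\leq1$ for a.e.\ $t$ with $X_t\in\mathcal Z$. On $2Q$ we have
$$
\Delta\psi-1\geq\tfrac12\varepsilon_0\Lambda^{5/4}\one_{E_Q}-(2d+1)\one_{\{w^*\leq\Lambda_0\}}.
$$
Letting $h\downarrow0$ in \eqref{fine} and scaling back, we get \eqref{local}.

\medskip

\textit{Step 5: summation.} We return to the original normalization. We first show that
\begin{equation}
\label{overlap}
\sum_{Q\text{ selected}}\eta_Q\one_{N_Q}\leq C_\tau\lambda^{1/p}\,\one_{\{\mathcal M\nu\leq C_2\theta\}}.
\end{equation}

Let $z\in N_Q$, where $Q$ has radius $r$ and level $t$. For $s\leq r$ we have $m(z,s)\lesssim C_3\theta$ by \eqref{eta}. For $s\geq r$ we have $m(z,s)\lesssim\theta$, because $Q$ meets $\mathcal G$. So $\mathcal M\nu(z)\leq C_2\theta$ if $C_2$ is a large dimensional multiple of $\Lambda^p$. This fixes $C_2$.

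Suppose that $z$ also lies in $2Q'$, where $Q'$ has level $t'\geq Lt$. If $L=L(d,\kappa)$ is large, then \eqref{shrink} gives $s_{t'}(z)\leq\kappa r$. Hence, by \eqref{witness},
$$
\eta_{Q'}^p\lesssim m(z,s_{t'}(z))\leq c_0\eta_Q^p.
$$
We fix $c_0=c_0(d)$ so that this implies $\eta_{Q'}\leq\eta_Q/2$. The balls $2Q$ of any one level have bounded overlap. Thus the sum in \eqref{overlap} is dominated by a geometric series, and \eqref{overlap} follows from \eqref{eta}.

Let $\mathcal S_n$ be the union of the sets $E_Q$ over the selected balls of level $t\leq2^nt_0$. For each such ball we claim that
\begin{equation}
\label{closed}
2Q\cap\{w^*\leq\Lambda_0t\}\cap\bar B(x,R)\subset\mathcal S_n,
\end{equation}
provided that $\Lambda$ is large. Indeed, let $z$ belong to the left-hand side. By the choice of $t_0$, there is a level $t'$ with $\Lambda t'<w^*(z)\leq2\Lambda t'$. Then $t'/t\leq\Lambda_0/\Lambda$, and $z\in\frac12Q'$ for some ball $Q'$ of level $t'$. By \eqref{shrink}, the radius of $Q'$ exceeds $6r$. Hence $Q'\supset Q$, so $Q'$ is selected and $z\in E_{Q'}$.

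Now multiply \eqref{local} by $\Lambda^{-1/4}t$ and sum over the selected balls of level $t\leq2^nt_0$. For the first term on the right we use \eqref{closed}, the inclusion $2Q\subset\Omega_t$, and $\sum_tt\one_{\Omega_t}\leq2w^*$. For the second term, $r^d\lesssim\|\nu\|t^{-p}$ and $2p/d>1$, so
$$
\sum_Qtr^2\,\PP(X_T\in2Q)\lesssim\sum_t\|\nu\|^{2/d}t^{1-2p/d}\lesssim_\Lambda\Psi(x,R).
$$
For the third term we use \eqref{overlap}. The result is
$$
\int_{\mathcal S_n}w^*d\rho\leq C(d)\Lambda^{-1/4}\int_{\mathcal S_n}w^*d\rho+C(d,\Lambda)\Psi(x,R)+C_\tau K\lambda^{1/p}V(X,R,C_2\theta).
$$
The integral is finite, since $w^*$ is bounded on $\mathcal S_n$. We fix $\Lambda$ so that $C(d)\Lambda^{-1/4}\leq\frac12$, absorb the first term, and let $n\to\infty$.

The union of the sets $\mathcal S_n$ contains $\mathcal G\cap\bar B(x,R)\cap\{w^*<\infty\}$, and $d\Phi\lesssim w^*d\rho$. Therefore
$$
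V(X,R,\theta)=\Phi(\mathcal G)\leq C_1\Psi(x,R)+C_\tau K\lambda^{1/p}V(X,R,C_2\theta),
$$
with $C_1=C_1(d,\Lambda)$. For $\lambda$ small, this is $(S_{K/2})$.
\end{proof}

\subsection{The energy does not explode instantly}

\begin{proposition}
\label{prop_e}
Let $|b|\in L^p_{\loc}$ and $x\notin\mathcal N_b$. Let $X$ be a weak solution of \eqref{sde} on some interval $[0,t_1]$, $t_1>0$. Then a.s.\ $\mathcal E_t(X)<\infty$ for some $t>0$.
\end{proposition}

\begin{proof}
Let $\varrho>0$ be small, $T:=T_\varrho$, and $f:=(1+|b|)\one_{B(x,2\varrho)}$. We stop the drift at time $T\wedge t_1$ or when its variation reaches $1$, whichever comes first, and continue $X$ as a Brownian motion. This does not change $X$ near $t=0$, and now $X\in\mathcal A(f,x)$. We will show that
\begin{equation}
\label{goal}
\PP\Bigl(\int_0^Tf^p(X_t)dt>1\Bigr)\lesssim I(f^p)(x).
\end{equation}
The right-hand side tends to zero as $\varrho\downarrow0$, and $|b|^2\leq f^p$ on $B(x,2\varrho)$. So \eqref{goal} implies the proposition.

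Let $\nu:=f^pdy$ and $0<h<\varrho$. Put
$$
\sigma_h(u):=h^{-d}\int\Bigl(1+\frac{|u-z|}h\Bigr)^{-d-1}d\nu(z),\qquad G:=I\sigma_h.
$$
With sums over $s=h,2h,4h,\dots$, we have
$$
\sigma_h(u)\asymp\sum_s\frac hs\,\frac{\nu(B(u,s))}{s^d},\quad
G(u)\asymp\sum_s\frac{\nu(B(u,s))}{s^{d-2}},\quad
\sup_{B(u,h)}|\nabla^2G|\lesssim\sum_s\frac{\nu(B(u,s))}{s^d}.
$$
In particular, $G(x)\lesssim I(f^p)(x)$ and $h^2\sigma_h\lesssim G$.

Let $r:=\varepsilon h$, where $\varepsilon=\varepsilon(d)$ is small. Let $u\in B(x,\varrho)$ be such that $G(u)\leq\gamma$, where $\gamma=\gamma(d)$ is chosen below. Write $\sigma:=\sigma_h(u)\gtrsim1$ and $g:=|\nabla G(u)|$. Since $\nu(B(u,s))s^{-d}\lesssim\gamma s^{-2}$, the Cauchy--Schwarz inequality gives
\begin{equation}
\label{hess}
\sup_{B(u,6r)}|\nabla G-\nabla G(u)|\lesssim\sum_s\frac hs\Bigl(\gamma\,\frac{\nu(B(u,s))}{s^d}\Bigr)^{1/2}\lesssim\sqrt{\gamma\sigma}.
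\end{equation}

Let $X'\in\mathcal A(f,u)$ and $\xi:=G(X'_{T_r})-G(u)$. Note that $|\xi|\lesssim\gamma$. By Proposition \ref{mp},
$$
D(X',r)\lesssim r^2\sigma^{1/p}\lesssim r^2\sqrt\sigma\lesssim r\sqrt\gamma.
$$
Apply Lemma \ref{lem_mean} to $-G$, and use \eqref{hess} and Young's inequality. For small $\gamma$ this yields
$$
\E\xi\leq-\frac{\sigma r^2}{8d}+Cr^2g^2.
$$
Testing $D(X',r)$ on the harmonic polynomial $(e\cdot(y-u))^2-|y-u|^2/d$, $|e|=1$, we get $\E(e\cdot(X'_{T_r}-u))^2\geq r^2/(2d)$. Hence, by \eqref{hess},
$$
\E\xi^2\geq\frac{r^2g^2}{4d}-C\gamma\sigma r^2.
$$
Put $\Theta(s):=1-e^{-Ms}$ and recall that $1-e^{-v}\leq v-v^2/4$ for $|v|\leq1$. Choosing first $M=M(d)$ large and then $\gamma$ small, we obtain
\begin{equation}
\label{super}
\E\,\Theta(G(X'_{T_r}))-\Theta(G(u))\leq-c(d)\,\sigma r^2.
\end{equation}

Let $S_0=0$, and let $S_{j+1}$ be the first exit time of $X$ from $B(X_{S_j},r)$ after $S_j$. Let $N$ be the first $j$ such that $S_j\geq T$ or $G(X_{S_j})>\gamma$. Summing \eqref{super}, we get
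\begin{equation}
\label{count}
\PP(S_N<T)+\E\sum_{j<N}r^2\sigma_h(X_{S_j})\lesssim I(f^p)(x).
\end{equation}

It remains to pass from exits to time. Put $a_j:=|A_{S_{j+1}}-A_{S_j}|$. Then $|W_{S_{j+1}}-W_{S_j}|\leq r+a_j$, so
$$
d\,\E[S_{j+1}-S_j\mid\mathcal F_{S_j}]\leq r^2+\E[a_j^2\mid\mathcal F_{S_j}].
$$
The path $X$ is a.s.\ not constant on any interval. Hence $\max_ja_j\to0$ a.s.\ as $h\downarrow0$. Since $\sum_ja_j\leq1$, it follows that $\E\sum_ja_j^2\to0$. So, for each fixed $n$, \eqref{count} gives
$$
\E\int_0^{S_N}\min\{\sigma_h(X_t),n\}dt\lesssim I(f^p)(x)+o(1)\qquad(h\downarrow0).
$$
Now $\sigma_h$ converges a.e.\ to a dimensional multiple of $f^p$. Chebyshev's inequality, \eqref{count} and Fatou's lemma give \eqref{goal} with $f^p$ truncated at an arbitrary level. We then let this level tend to infinity.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Let $X$ be a weak solution. For $k\geq1$ put
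$$
\zeta:=1\wedge\inf\{t:\mathcal E_t(X)\geq k\},\qquad Y_t:=X_{t\wedge\zeta}+W_t-W_{t\wedge\zeta}.
$$
By monotone convergence, $\mathcal E_\zeta(X)\leq k$. So, by Girsanov's theorem, $Y$ has law $\mathbb W_x$ under an equivalent measure $\mathbf Q$, and $d\PP/d\mathbf Q=Z_\zeta(Y)$.

Since $\mathcal N_b$ is polar and $x\notin\mathcal N_b$, we have $X_\zeta=Y_\zeta\notin\mathcal N_b$ a.s. On $\{\zeta<1\}$ we apply Proposition \ref{prop_e} conditionally on $\mathcal F_\zeta$. It shows that $\mathcal E_t(X)$ is finite, hence continuous, on an interval extending beyond $\zeta$. Therefore
$$
\mathcal E_\zeta(Y)=\mathcal E_\zeta(X)=k\quad\text{a.s.\ on }\{\zeta<1\}.
$$
It follows that the events $\{\mathcal E_1(Y)<k\}$ and $\{\mathcal E_1(X)<k\}$ coincide a.s., and that $\zeta=1$ and $X=Y$ on them. Thus
$$
\PP(X\in\Gamma,\ \mathcal E_1(X)<k)=\int_{\Gamma\cap\{\mathcal E_1<k\}}Z_1\,d\mathbb W_x.
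$$
Letting $k\to\infty$, we obtain \eqref{girs}.

If $Z_1\mathbb W_x$ has mass one, then it is the law of a weak solution by Girsanov's theorem. By \eqref{girs}, the law of any weak solution dominates it, and hence equals it. \qed

\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{thm2}, it suffices to show that $\int Z_1d\mathbb W_x=1$ for a.e.\ $x$.

1.~Let $b\in\mathbf F_4$. Put $V_n:=\frac14\min\{|b|^2,n\}$ and
$$
u_n(t,x):=\int\exp\Bigl(\int_0^tV_n(\omega_s)ds\Bigr)d\mathbb W_x.
$$
This is the bounded solution of $\partial_tu_n=\Delta u_n+V_nu_n$, $u_n(0)=1$. With $\phi(x):=e^{-|x|}$,
$$
\frac12\frac d{dt}\|\phi u_n\|_2^2=-\|\nabla(\phi u_n)\|_2^2+\|u_n\nabla\phi\|_2^2+\|V_n^{1/2}\phi u_n\|_2^2\leq\Bigl(1+\frac{c_4}4\Bigr)\|\phi u_n\|_2^2.
$$
Letting $n\to\infty$, we obtain $\int e^{\mathcal E_1/4}d\mathbb W_x<\infty$ for a.e.\ $x$. This is exactly Novikov's condition for $Z$.

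2.~Let $|b|\in L^2$ and ${\rm div}\,b=0$. Let $\mu$ be the standard Gaussian measure and $\mathbb W_\mu:=\int\mathbb W_x\,\mu(dx)$. Let $b_n$ be mollifications of $b$, and $Z^n$ the corresponding Girsanov densities. The diffusion with drift $-b_n$ preserves Lebesgue measure, so
$$
\int Z_1^n\log Z_1^n\,d\mathbb W_\mu=\frac14\int Z^n_1\int_0^1|b_n(\omega_t)|^2dt\,d\mathbb W_\mu\leq\frac14\|b\|_2^2.
$$
Thus the $Z_1^n$ are uniformly integrable. They converge to $Z_1$ in probability, because $b_n\to b$ in $L^2_{\loc}$. Hence $\int Z_1d\mathbb W_\mu=1$. Since $\int Z_1d\mathbb W_x\leq1$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

For $d=3$, form-boundedness includes the condition $|b|\in L^{d-1}_{\loc}$. So we treat all $d\geq3$ together. We use two known results, valid for every $b\in\mathbf F_\delta$ with $\delta<4$.

\smallskip

(a) \cite[Theorem 1]{KS1} For every $x$ there is a martingale solution, hence a weak solution, of \eqref{sde}.

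\smallskip

(b) \cite[Theorem 2.1(i)]{KS2} Let $b_n$ be the Friedrichs mollifications of $b$. The semigroups $P^n_t$ generated by $\Delta-b_n\cdot\nabla$ converge strongly in $C_\infty(\R^d)$, the space of continuous functions vanishing at infinity, to a Feller semigroup $P_t$.

\smallskip

By Corollary \ref{cor1} and its proof, for a.e.\ $y$ every weak solution started at $y$ has law $Z_1\mathbb W_y$. The same proof applies on any shorter time interval.

In the notation of that proof, $Z_t^n\to Z_t$ in $\mathbb W_\mu$-probability, and all these densities have mean one. So they converge in $L^1(\mathbb W_\mu)$. Together with (b), this shows that for each $t\in[0,1]$ and $g\in C_\infty(\R^d)$,
\begin{equation}
\label{ident}
\int g(\omega_t)Z_t\,d\mathbb W_y=P_tg(y)\quad\text{for a.e.\ }y.
\end{equation}

Now let $X$ be any weak solution started at any point $x$. Fix $t\in\,]0,1[$ and $g\in C_\infty(\R^d)$. Since $X$ spends zero time in null sets, for a.e.\ $s$ the point $X_s$ a.s.\ avoids the exceptional sets of Corollary \ref{cor1} and \eqref{ident}. Conditionally on $\mathcal F_s$, the process $X_{s+\cdot}$ is a weak solution started at $X_s$. Hence
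$$
\E[g(X_{s+t})\mid\mathcal F_s]=P_tg(X_s)
$$
for a.e.\ $s\in[0,1-t]$. The functions $g$ and $P_tg$ are continuous, and so are the paths of $X$. Approximating $s$ from the right, we obtain the same identity for every $s\in[0,1-t[$, including $s=0$.

Thus $X$ is a Markov process with semigroup $P_t$ and initial point $x$. This determines its law. \qed

\begin{remark}
For sufficiently small $\delta$, equation \eqref{sde} has a strong solution for every $x$ \cite{KM2,LZ}. By Cherny's theorem \cite{C}, strong existence and uniqueness in law imply pathwise uniqueness. So, for such $\delta$ and $d=3$, Theorem \ref{thm1} also gives pathwise uniqueness among all solutions.
\end{remark}

\begin{thebibliography}{BFGM}

\bibitem[BFGM]{BFGM} L.\,Beck, F.\,Flandoli, M.\,Gubinelli and M.\,Maurelli, Stochastic ODEs and stochastic linear PDEs with critical drift: regularity, duality and uniqueness, {\em Electron. J. Probab.} 24 (2019).

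\bibitem[BS]{BS} P.\,Bella and M.\,Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, {\em Comm. Pure Appl. Math.} 74 (2021).

\bibitem[C]{C} A.\,S.\,Cherny, On the uniqueness in law and the pathwise uniqueness for stochastic differential equations, {\em Theory Probab. Appl.} 46 (2002).

\bibitem[DS]{DS} G.\,David and S.\,Semmes, Singular integrals and rectifiable sets in $\R^n$, {\em Ast\'erisque} 193 (1991).

\bibitem[G]{G} J.\,Garnett, {\em Analytic Capacity and Measure}, Lecture Notes in Math. 297, Springer, 1972.

\bibitem[Ki]{Ki} D.\,Kinzebulatov, On particle systems and critical strengths of general singular interactions, arXiv:2402.17009.

\bibitem[KM]{KM} D.\,Kinzebulatov and K.\,R.\,Madou, Stochastic equations with time-dependent singular drift, {\em J. Differential Equations} 337 (2022).

\bibitem[KM2]{KM2} D.\,Kinzebulatov and K.\,R.\,Madou, Strong solutions of SDEs with singular (form-bounded) drift via R\"ockner--Zhao approach, arXiv:2306.04825.

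\bibitem[KS1]{KS1} D.\,Kinzebulatov and Yu.\,A.\,Sem\"enov, Sharp solvability for singular SDEs, arXiv:2110.11232.

\bibitem[KS2]{KS2} D.\,Kinzebulatov and Yu.\,A.\,Sem\"enov, Feller generators with singular drifts in the critical range, arXiv:2405.12332.

\bibitem[Kr1]{Kr1} N.\,V.\,Krylov, On estimates of the maximum of a solution of a parabolic equation and estimates of the distribution of a semimartingale, {\em Mat. Sb.} 130 (1986).

\bibitem[Kr2]{Kr2} N.\,V.\,Krylov, Once again about weak uniqueness for SDE with singular coefficients, arXiv:2410.19137.

\bibitem[Kr3]{Kr3} N.\,V.\,Krylov, Once again on weak solutions of time inhomogeneous It\^o's equations with VMO diffusion and Morrey drift, arXiv:2304.04634.

\bibitem[KR]{KR} N.\,V.\,Krylov and M.\,R\"ockner, Strong solutions of stochastic equations with singular time dependent drift, {\em Probab. Theory Related Fields} 131 (2005).

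\bibitem[LS]{LS} R.\,S.\,Liptser and A.\,N.\,Shiryaev, {\em Statistics of Random Processes I}, 2nd ed., Springer, 2001.

\bibitem[L]{L} H.\,L\"u, Non-uniqueness for nonlinear Fokker--Planck equations and their associated distribution-dependent SDEs, arXiv:2606.31500.

\bibitem[LR]{LR} H.\,L\"u and M.\,R\"ockner, Sharp non-uniqueness in law for stochastic differential equations on the whole space, arXiv:2510.08248.

\bibitem[LZ]{LZ} D.\,Luo and G.\,Zhao, Strong solvability and its failure for critical SDEs, arXiv:2610.41128.

\bibitem[RZ]{RZ} M.\,R\"ockner and G.\,Zhao, SDEs with critical time dependent drifts: weak solutions, {\em Bernoulli} 29 (2023).

\bibitem[Z]{Z} G.\,Zhao, Stochastic Lagrangian flows for SDEs with rough coefficients, arXiv:1911.05562.

\end{thebibliography}

\end{document}
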